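# A short proof of the Legendrian energy–capacity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Legendrian $\Lambda$ be the positive end of a Lagrangian concordance. Dimitroglou Rizell and Sullivan proved that at least $\dim H_*(\Lambda;\mathbb Z_2)$ Reeb chords join $\Lambda$ to its image under a contact isotopy, provided the isotopy is small compared with the shortest contractible Reeb chord or orbit at the negative end. We give a short proof using the filtered Floer homology of a V-shaped Hamiltonian. It also gives a sharper bound on the lengths of the chords, and it extends to all exact cobordisms.

## 1. Introduction

Homology is ungraded, with $\mathbb Z_2$ coefficients. Let $(X,\omega=d\eta)$ be a completed exact symplectic cobordism between closed contact manifolds. Its ends are
$$X_-=((-\infty,0]\times Y_-,\ e^r\alpha_-),\qquad X_+=([0,\infty)\times Y,\ e^r\alpha).$$
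Let $L\subset X$ be an exact Lagrangian cobordism. Thus $L$ meets the ends in the cylinders over closed Legendrians $\Lambda_-\subset Y_-$ and $\Lambda\subset Y$, and $\eta|_L$ has a primitive that is constant on each of the two ends. The trivial cobordism $\mathbb R\times\Lambda\subset\mathbb R\times Y$ is allowed.

Let $\sigma\in(0,\infty]$ be the minimal length of a closed $\alpha_-$-Reeb orbit that is contractible in $Y_-$, or of a Reeb chord of $\Lambda_-$ that is trivial in $\pi_1(Y_-,\Lambda_-)$.

Let $H_t$, $t\in[0,1]$, be a contact Hamiltonian on $(Y,\alpha)$. Let $\phi_t$ be its flow and write $\phi_t^*\alpha=e^{-\tau_t}\alpha$. Put
$$\Lambda'=\phi_1(\Lambda),\quad A=\max_{t,y}\tau_t(y),\quad h_-=\int_0^1\min H_t\,dt,\quad h_+=\int_0^1\max H_t\,dt,\quad \|H\|=h_+-h_-.$$
Let $R^\ell$ be the Reeb flow of $\alpha$. A *mixed chord of length $\ell$* is a pair $(y,\ell)\in\Lambda\times\mathbb R$ with $R^\ell(y)\in\Lambda'$. It is *transverse* if $dR^\ell(T_y\Lambda)\cap T\Lambda'=0$. Negative lengths describe Reeb chords from $\Lambda'$ to $\Lambda$. Length zero occurs only in the non-generic case $\Lambda\cap\Lambda'\neq\emptyset$, which is tacitly excluded in [DS1].

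**Theorem 1.** *Suppose that $e^A\|H\|<\sigma$ and that the mixed chords with length in $[h_-,h_+]$ are transverse. Then their number is at least*
$$\dim H_*(\Lambda)-2k,\qquad k=\dim\ker\big(i_*\colon H_*(\Lambda)\to H_*(L)\big).$$
*In particular, if $L$ is a concordance, there are at least $\dim H_*(\Lambda)$ of them.*

### Previous results

For concordances this is the main theorem of Dimitroglou Rizell and Sullivan [DS1, Theorem 1.3], a contact analogue of Chekanov's theorem [Ch]. It is stated there with the length interval $[e^Ah_-,e^Ah_+]$. That interval contains ours when each $H_t$ has a zero, which is the case to which [DS1] reduces. For general $H$ the printed interval needs a correction, and Theorem 1 implies the corrected statement (see Section 5).

To my knowledge, [DS1] contains the only previous proof for nontrivial concordances. For the trivial cobordism, there are later versions without the factor $e^A$. They use the Chekanov–Eliashberg algebra [DS2, DS3], contact instantons [Oh2], or, in jet spaces, microlocal sheaves [Li]. I do not remove this factor.

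### What is new

The main contribution is the proof. The argument of [DS1] uses a family of modified action functionals, a compactness theorem of SFT type, a specially shaped push-off of $L$, neck-stretching and bifurcation analysis. None of these appears here, and neither does the machinery of the later papers.

We take as given only the standard transversality, compactness and gluing theory for Floer strips that stay in a compact set and have exact Lagrangian boundary conditions [Fl, Oh1, AS], including its Morse–Bott form [Fr, Sc].

Three improvements come at no cost. The length interval is sharper, $L$ need not be a concordance, and the contact forms need not be generic.

### Outline and credits

Take a Hamiltonian $V$ with a very steep V-shaped well along a copy of $Y$, as in [CFO]. Compose its flow with a lift of $\phi_t$, cut off by Usher's trick [U] in the form used by Shelukhin [Sh]. Steepness drives the action of every generator to $\pm\infty$, except for the mixed chords. It therefore suffices to show that the classes $H_*(\Lambda)$ at the bottom of the well do not cancel against generators of nearby action.

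A Piunikhin–Salamon–Schwarz map [PSS, Al] to $H_*(L)$ controls cancellation from above. A symmetry then controls cancellation from below. This symmetry is a form of Poincaré duality for Rabinowitz Floer homology [CO], and we obtain it formally from Varolgunes's square of maxima and minima [V].

Working in an action window shorter than the bubbling threshold goes back to [Ch]. For Floer theory with a concave end, compare [AFM, DS1].

## 2. Floer homology in short action windows

### Normalisations

Extend the primitive of $\eta|_L$ to a function on $X$ that is constant on each end, and subtract its differential from $\eta$. Then $\eta|_L=0$.

Choose $0<\rho_0<e^{-A}$ with $\|H\|<\rho_0\sigma$. Multiply $\eta$ and $\alpha_-$, and hence $\sigma$, by $\rho_0$. In the coordinate $\rho=\rho_0e^r$ we now have
$$X_+=([\rho_0,\infty)\times Y,\ \rho\alpha),\qquad \rho_0<e^{-A}\le 1,\qquad \|H\|<\sigma. \tag{1}$$
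Fix $\rho_1>2\max_{t,y} e^{-\tau_t(y)}$. Let $X^\circ$ be the complement of $X_-\cup\{\rho\ge\rho_1\}$. All almost complex structures are $\omega$-compatible and agree outside $X^\circ$ with a fixed cylindrical one.

Define $X_K$ by $\omega(\cdot,X_K)=dK$. The action of a path $x\colon[0,1]\to X$ is
$$\mathcal A_K(x)=\int_0^1\big(K_t(x)-\eta(\dot x)\big)\,dt.$$
A *$K$-chord* is a trajectory of $X_{K_t}$ with both endpoints on $L$.

A Hamiltonian is *standard* if $K_t=c_-(t)$ on $X_-$ and $K_t=m\rho+c_+(t)$ on $\{\rho\geq\rho_1\}$, for some $m\in\mathbb R$. A *window* is a bounded open interval $I$ of length $|I|<\sigma$. A standard $K$ is *$I$-admissible* if $\int_0^1c_\pm\,dt\notin\bar I$ and no $K$-chord has action in $\partial I$. Its *generators* are the $K$-chords with action in $I$. They lie in $X^\circ$, because all other chords have action $\int c_-\,dt$ or $\int c_+\,dt$.

### Compactness

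Gradients are measured in a metric that is translation invariant on $X_-$. Consider a holomorphic plane $v$ in $\mathbb R\times Y_-$, or a holomorphic half-plane $v$ with boundary on $\mathbb R\times\Lambda_-$. Put
$$e(v)=\sup_g\int v^*d(g(r)\alpha_-),$$
where $g\colon\mathbb R\to[0,1]$ is smooth and nondecreasing. The integrand is nonnegative. The following lemma is classical [Ho, Ab], and we recall its proof.

**Lemma 2.** *If $v$ has bounded gradient and $e(v)<\sigma$, then $v$ is constant.*

*Proof.* Suppose $v=(a,w)$ is nonconstant. Let $\Pi$ be the projection onto $\ker\alpha_-$ along the Reeb field. The Cauchy–Riemann equation gives
$$w^*\alpha_-=a_s\,dt-a_t\,ds,\qquad w^*d\alpha_-=\Delta a\;ds\wedge dt=|\Pi w_s|^2\,ds\wedge dt.$$
Put $T=\int w^*d\alpha_-\le e(v)$. If $T=0$, then $a$ is a nonconstant harmonic function with bounded gradient, and in the half-plane case it has zero normal derivative on the boundary. So $a$ is affine, and $\int g'(a)|\nabla a|^2=\infty$ for nonconstant $g$. This contradicts $e(v)<\infty$. Hence $T>0$.

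Now use the coordinates $z=e^{2\pi(s+it)}$ on the plane, or $z=e^{\pi(s+it)}$ on the half-plane. The gradient is bounded in these coordinates too. Otherwise, rescaling at points with $s\to\infty$ would give a nonconstant plane or half-plane with bounded gradient, $e<\infty$ and $T=0$.

So the maps $v(\cdot+n,\cdot)$, suitably translated in $r$, subconverge in $C^\infty_{\rm loc}$, and the limit has zero $d\alpha_-$-area. In particular, the contractible curves $w(n,\cdot)$ subconverge to a curve $\gamma$ that is everywhere tangent to the Reeb field. By Stokes' theorem, $\int_\gamma\alpha_-=T$. Thus there is a contractible orbit or chord of length $T<\sigma$, a contradiction. ∎

Let $K^s$ be standard Hamiltonians with $\partial_sK^s\le0$. Consider solutions $u\colon\mathbb R\times[0,1]\to X$, with boundary on $L$, of
$$\partial_su+J_{s,t}\big(\partial_tu-X_{K^s_t}(u)\big)=0.$$
They satisfy
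$$\frac{d}{ds}\mathcal A_{K^s}(u(s,\cdot))\le-\int_0^1\omega(\partial_su,J\partial_su)\,dt. \tag{2}$$
Fix a window $I$. We consider families of solutions with the following properties.

1. The data $(K^s,J_{s,t})$ are uniformly bounded with all derivatives on $X\setminus\{\rho>\rho_1\}$.
2. Near each end of the strip the data are independent of $s$, the Hamiltonian is $I$-admissible, and $u$ converges to a generator.
3. Every $s$ is within a uniformly bounded distance of some $s'$ for which $K^{s'}$ belongs to a fixed finite set of $I$-admissible Hamiltonians.

This covers differentials, continuation maps and the homotopies between them, including those in which two continuation data are joined along a neck of unbounded length.

We also allow *capped* solutions. For these, $K^s$ is a constant $c\in I$ and $J$ is independent of $(s,t)$ when $s\ge0$, and $u$ extends smoothly over the point $s=+\infty$. We then use a metric on the domain that is smooth at this point, and impose properties 2 and 3 only for $s\le0$.

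**Lemma 3.** *The solutions in such a family have uniformly bounded gradients and lie in a fixed compact subset of $X$.*

*Proof.* By (2), every path $u(s,\cdot)$ has action in $I$, and $u$ has energy at most $|I|$.

*Upper bound.* Where $\rho\circ u>\rho_1$, we have
$$\Delta(\rho\circ u)=\omega(\partial_su,J\partial_su)-m'(s)\,\rho\circ u\ge0,$$
with zero normal derivative on the boundary. By the maximum principle, $u$ avoids $\{\rho>\rho_1\}$.

*Energy in the concave end.* The set $u^{-1}(X_-)$ is compact, and $u$ is holomorphic on it. For generic $r_0<0$, apply Stokes' theorem twice on $\Sigma=u^{-1}((-\infty,r_0]\times Y_-)$. This gives
$$\int_\Sigma u^*d(g\alpha_-)=g(r_0)e^{-r_0}\int_\Sigma u^*\omega.$$
Letting $r_0\to0$, we obtain
$$\int_{u^{-1}(X_-)}u^*d(g\alpha_-)\le|I|<\sigma. \tag{3}$$

*Gradient bound.* Suppose the gradients are unbounded. Then Hofer's rescaling argument gives a nonconstant holomorphic plane or half-plane $v$ with bounded gradient. If the images of the rescaling points escape down $X_-$, then $v$ maps to $\mathbb R\times Y_-$. By (3) it satisfies $e(v)\le|I|$, contradicting Lemma 2.

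Otherwise $v$ maps to $X\setminus\{\rho>\rho_1\}$ and has finite $\omega$-area. By the length–area inequality, there are arbitrarily large circles or semicircles whose images have lengths tending to $0$ in the metric $\omega(\cdot,J\cdot)$. The form $\eta$ is bounded there in this metric, and it vanishes on $L$. By Stokes' theorem $v$ has zero area, again a contradiction.

*Lower bound.* Suppose $u_n(s_n,t_n)$ escapes down $X_-$. By the gradient bound, the whole path $u_n(s_n',\cdot)$ escapes too, where $s_n'$ is as in property 3. Its speed is bounded, so the integral of $\eta=e^r\alpha_-$ along it tends to $0$. Along a subsequence, its action therefore tends to the value $\int c_-\,dt$ of an $I$-admissible Hamiltonian. This value is not in $\bar I$, a contradiction. ∎

### The standard package

By Lemma 3, the usual constructions of exact Lagrangian Floer theory apply. Transversality is achieved by perturbations in $X^\circ$. By (2), solutions between generators can break only at generators. We obtain the following.

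**(F1)** For $I$-admissible $K$ there is a group $HF^I(K)$. If the generators are nondegenerate, it is the homology of a complex $CF^I(K)$ with the generators as basis, whose differential strictly lowers action. In general it is computed from any small nondegenerate perturbation. If the generators form Morse–Bott manifolds, it can also be computed with cascades.

**(F2)** Moving the endpoints of the window upwards induces *window maps*, which are compatible with composition. If $K$ is admissible for the windows $(a,b)$, $(a,c)$ and $(b,c)$, these maps fit into an exact triangle
$$HF^{(a,b)}(K)\to HF^{(a,c)}(K)\to HF^{(b,c)}(K)\to HF^{(a,b)}(K).$$

**(F3)** For $I$-admissible $K\ge K'$ there are continuation maps $CF^I(K)\to CF^I(K')$. They are canonical and functorial up to chain homotopy. If $K-K'=b(t)\geq 0$ depends only on $t$, the induced map on homology is the window map $HF^{I-\int b}(K')\to HF^I(K')$.

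By (2), continuation maps and their homotopies do not raise action, and their action-preserving parts count only $s$-independent solutions. If $K=K'$ near a nondegenerate generator $x$, then $x$ is mapped to $x$ plus terms of lower action.

**(F4)** For autonomous $K$, the substitution $u(s,t)\mapsto u(-s,1-t)$ identifies $HF^I(-K)$ with the dual of $HF^{-I}(K)$.

We record one consequence.

**(F5)** Suppose $|K-K'|\le\nu$, and both Hamiltonians are $(I+c)$-admissible for all $|c|\le\nu$. Then $\dim HF^I(K)=\dim HF^I(K')$.

Indeed, the composite $HF^I(K+\nu)\to HF^I(K')\to HF^I(K-\nu)$ is an isomorphism by (F3), and the roles of $K$ and $K'$ can be exchanged.

## 3. The V-shaped Hamiltonian

Let $S=\{\ell\in\mathbb R: R^\ell(\Lambda)\cap\Lambda\neq\emptyset\}$. This set is closed and symmetric, and $0$ is an isolated point of it. By the usual Sard argument it is nowhere dense.

Fix $0<\kappa<1-\rho_0$ and a smooth function $\zeta\colon X\to\mathbb R$ such that:

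- $\zeta$ is constant outside $X_+$;
- $\zeta$ is a nondecreasing function of $\rho$ on $X_+$;
- $\zeta=\rho-1$ for $\rho\ge1-\kappa$.

Then $\zeta-\rho\,\partial_\rho\zeta\le-\kappa$ everywhere.

Let $\mu$ be a large parameter and put $\delta=\mu^{-2}$. A *profile* is a smooth function $f\colon\mathbb R\to\mathbb R$ with $|f(0)|\le\mu\delta$ and $|f'|\le\mu$, such that $|f'|=\mu$ outside $[-3\delta,3\delta]$.

The flow of $F=f(\zeta)$ is the Reeb flow at speed $\partial_\rho F$ on each level of $\rho$, and it is the identity outside $X_+$. Its trajectories have action $W_F=F-\rho\,\partial_\rho F$. For large $\mu$,
$$W_F=-f'(\zeta)+O(1/\mu)\ \text{ where }|\zeta|\le3\delta,\qquad |W_F|\ge\kappa\mu/2\ \text{ where }|f'(\zeta)|=\mu. \tag{4}$$
The first estimate holds because $W_F=f-(1+\zeta)f'$ there. The second follows from the first when $|\zeta|\le 3\delta$. Elsewhere it follows from $W_F=\pm\mu(\zeta-\rho\,\partial_\rho\zeta)+O(1/\mu)$.

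So an $F$-chord with action in a fixed bounded range lies where $|f'|<\mu$, and its action is within $O(1/\mu)$ of $S$. Consequently, if $I$ is a window with $\partial I\cap S=\emptyset$, then for large $\mu$ every such $F$ is admissible for $I$ and for its translates by $O(1/\mu)$.

Choose an even profile $f_V$ with $f_V(x)=\mu|x|$ for $|x|\ge\delta$ and $f_V''>0$ on $(-\delta,\delta)$. Put
$$V=f_V(\zeta).$$

**Lemma 4 (Symmetry).** *If $I$ is a window with $\partial I\cap S=\emptyset$, then $\dim HF^I(V)=\dim HF^{-I}(V)$ for large $\mu$.*

*Proof.* Consider three more Hamiltonians given by profiles:
$$D=-\mu\zeta,\qquad \widehat V=2\mu\delta-f_V(\zeta+2\delta),\qquad N=V+\widehat V-D.$$
Their profiles are a falling line, an upside-down V, and a rising line with a tiny zigzag. We have $V\ge D\ge\widehat V$. Moreover,
$$V=D,\ N=\widehat V\ \text{ on }\{\zeta\le-\delta\},\qquad \widehat V=D,\ N=V\ \text{ on }\{\zeta\ge-\delta\}.$$
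Thus $V=\max(N,D)$ and $\widehat V=\min(N,D)$.

By (4), the Hamiltonians $\pm D$ have no generators. Also $|N+D|\le4/\mu$ and $|\widehat V+V|\le4/\mu$. So (F5) and (F4) give
$$HF^I(N)=0,\qquad \dim HF^I(\widehat V)=\dim HF^{-I}(V).$$
It remains to show that $HF^I(V)\cong HF^I(\widehat V)$. We argue as in [V, Proposition 4.1.1].

The generators of $V$ lie in $\{|\zeta|<\delta\}$, where $V>D$. Those of $\widehat V$ lie in $\{|\zeta+2\delta|<\delta\}$, where $\widehat V<D$. Make them nondegenerate by small perturbations compactly supported in these sets, keeping $N=V+\widehat V-D$. The generators of $N$ are then the disjoint union of those of $V$ and those of $\widehat V$.

Consider the continuation maps
$$CF^I(V)\xrightarrow{\ p\ }CF^I(N)\xrightarrow{\ q\ }CF^I(\widehat V).$$
Their composite is homotopic to the composite through $CF^I(D)=0$, so $qp=\partial h+h\partial$ for a homotopy $h$ as in (F3). This $h$ strictly lowers action, since $V$ and $\widehat V$ have no common generator. Hence
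$$C=CF^I(V)\oplus CF^I(N)\oplus CF^I(\widehat V),\qquad d=\partial+p+q+h,$$
is a complex filtered by action.

By (F3), the action-preserving part of $p$ is the inclusion of the generators of $V$, and that of $q$ is the projection onto the generators of $\widehat V$. These two maps form a short exact sequence. So the associated graded complex of $C$ is acyclic, and therefore $C$ is acyclic.

Let $C'\subset C$ be the subcomplex formed by the last two summands. Since $C$ is acyclic, $HF^I(V)\cong H(C')$. Since $CF^I(N)$ is acyclic, $H(C')\cong HF^I(\widehat V)$. ∎

**Proposition 5.** *Let $0<\epsilon<E$ satisfy $E+\epsilon<\sigma$, $E\notin S$ and $S\cap[-\epsilon,\epsilon]=\{0\}$. For large $\mu$, the composite of window maps*
$$HF^{(-E,\epsilon)}(V)\xrightarrow{\ j_-\ }HF^{(-\epsilon,\epsilon)}(V)\xrightarrow{\ j_+\ }HF^{(-\epsilon,E)}(V)$$
*has rank at least $\dim H_*(\Lambda)-2k$.*

*Proof.* By (4), the only $V$-chords with action in $[-\epsilon,\epsilon]$ are the constants in $\{\rho=1\}\cap L\cong\Lambda$. Their action is $c=\min V$, and they form a Morse–Bott manifold because $f_V''(0)>0$. Perturb $V$ near its other generators in $(-\epsilon,E)$, and use the cascade complex. Its subcomplex $CF^{(-\epsilon,\epsilon)}(V)$ is a Morse complex of $\Lambda$. In particular $HF^{(-\epsilon,\epsilon)}(V)=H_*(\Lambda)$, as in [Po].

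Next we define the usual PSS map
$$P\colon HF^{(-\epsilon,E)}(V)\to H_*(L).$$
Put $K^s=c+\beta(s)(V-c)$, where $\beta$ decreases from $1$ for $s\le-1$ to $0$ for $s\ge0$. Choose a Morse function on $L$ that equals $|r|$ outside a compact set. The map $P$ counts cascades ending in a capped solution $u$ for $K^s$, followed by a negative gradient half-line in $L$ from $u(+\infty)$ to a critical point. Since $\partial_sK^s\le0$, Lemma 3 confines the solutions to a compact set. The half-lines then stay in a compact sublevel set. So the standard argument shows that this count is a chain map.

By (2), a capped solution starting at action $c$ has zero energy, so it is a constant in $\Lambda$. These constants are regular. Indeed, $\Lambda$ is a Morse–Bott minimum of $V|_L$, so the linearised operator has index $\dim\Lambda$, and by the linearised version of (2) its kernel is $T\Lambda$.

On the subcomplex, $P$ therefore counts a gradient half-line in $\Lambda$ followed by one in $L$. This is the Morse-theoretic description of $i_*$. Thus $P\circ j_+=i_*$, and
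$$\dim\ker j_+\le k.$$

Write $n(a,b)=\dim HF^{(a,b)}(V)$. The exact triangles of (F2) give
$$2\dim\ker j_+=n(-\epsilon,\epsilon)+n(\epsilon,E)-n(-\epsilon,E),$$
$$2\dim\operatorname{coker}j_-=n(-\epsilon,\epsilon)+n(-E,-\epsilon)-n(-E,\epsilon).$$
By Lemma 4 the right-hand sides are equal. So $\dim\operatorname{coker}j_-\le k$ as well, and the rank bound follows. ∎

## 4. Proof of Theorem 1

**Constants.** Transverse mixed chords are isolated. By compactness, for small $\epsilon>0$ every mixed chord with length in $[h_--3\epsilon,h_++3\epsilon]$ has length in $[h_-,h_+]$. Using (1), choose such an $\epsilon$ so that $\epsilon$ and $E=\|H\|+3\epsilon$ satisfy the hypotheses of Proposition 5. Then
$$I=(h_--2\epsilon,\ h_++2\epsilon)$$
is a window, since its length is $E+\epsilon$.

**The cut-off.** The Hamiltonian $\rho H_t$ on $\mathbb R_+\times Y$ generates the flow $\tilde\phi_t(\rho,y)=(e^{\tau_t(y)}\rho,\phi_t(y))$. Fix $y_0\in Y$. Let $\chi(\rho)\in[0,1]$ be supported near $\rho=1$ and equal to $1$ on an open neighbourhood $U$ of $\{\rho=1\}$. Define
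$$G_{1-t}=\big(\chi\rho H_t+(1-\chi)H_t(y_0)\big)\circ\tilde\phi_t.$$
Take the support of $\chi$ so small that the following two conditions hold.

- The function $G_{1-t}-H_t(y_0)$ is supported in $\{\rho_0<\rho<\rho_1\}$. This is possible by (1) and the choice of $\rho_1$. So $G$ extends to a standard Hamiltonian on $X$.
- There are smooth functions $b_-(t)\le G_t\le b_+(t)$ with $\int b_-\,dt=h_--\epsilon$ and $\int b_+\,dt=h_++\epsilon$.

The isotopy $\tilde\phi_t^{-1}$ is generated by $-(\rho H_t)\circ\tilde\phi_t$. Hence the trajectory of $G$ that ends at a point $w\in U$ is
$$z(t)=\tilde\phi_{1-t}^{-1}(w).$$
It stays in $X_+$, so it starts on $L$ exactly when $w\in\mathbb R_+\times\Lambda'$. Near this trajectory $G_t$ is homogeneous of degree one in $\rho$. So $\eta(X_{G_t})=G_t$ there, and $\mathcal A_G(z)=0$.

Since $dG_t$ has compact support, there is a constant $C_G$ with $|\mathcal A_G(z)|\le C_G$ for all trajectories $z$ of $G$. The Hamiltonian $G$ is now fixed, and we take $\mu$ large.

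**The generators are mixed chords.** Let $\psi_t$ be the flow of $V$, and put
$$K_t=V+G_t\circ\psi_t^{-1}.$$
This Hamiltonian is standard. Its trajectories are $x(t)=\psi_t(z(t))$, where $z$ is a trajectory of $G$. Cartan's formula gives $\psi_t^*\eta=\eta-t\,dW_V$. Therefore
$$K_t(x)-\eta(\dot x)=G_t(z)-\eta(\dot z)+\tfrac{d}{dt}\big(t\,W_V(z)\big),$$
and so
$$\mathcal A_K(x)=\mathcal A_G(z)+W_V(w),\qquad w=z(1). \tag{5}$$

Let $x$ be a trajectory of $K$ with action in $\bar I$. By (5), $W_V(w)$ is bounded independently of $\mu$. For large $\mu$, (4) then forces $|\zeta(w)|<\delta$, and hence $w\in U$. In particular, the values $\int c_\pm\,dt$ of $K$ lie outside $\bar I$.

Such an $x$ is a $K$-chord exactly when $w$ is an intersection point of $\mathbb R_+\times\Lambda'$ with $\psi_1^{-1}(L)$. Near $w$,
$$\psi_1^{-1}(L)=\big\{\big(\rho,R^{-f_V'(\rho-1)}(y)\big):y\in\Lambda\big\}.$$
So a $K$-chord $x$ with action in $\bar I$ gives a mixed chord $(y,\ell)$ with $\ell=-f_V'(\rho-1)$. This mixed chord determines $x$, because $f_V'$ is injective on $(-\delta,\delta)$.

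By (4) and (5), $\mathcal A_K(x)=\ell+O(1/\mu)$. By the choice of $\epsilon$, it follows that $\ell\in[h_-,h_+]$ and $\mathcal A_K(x)\notin\partial I$. The mixed chord is transverse and $f_V''(\rho-1)>0$, so the intersection at $w$ is transverse. That is, $x$ is nondegenerate.

Thus $K$ is $I$-admissible, and by (F1),
$$\dim HF^I(K)\le\#\{\text{mixed chords with length in }[h_-,h_+]\}. \tag{6}$$

**Conclusion.** We have $V+b_+\ge K\ge V+b_-$. By (F3), the map $j_+\circ j_-$ factors as
$$HF^{(-E,\epsilon)}(V)=HF^I(V+b_+)\longrightarrow HF^I(K)\longrightarrow HF^I(V+b_-)=HF^{(-\epsilon,E)}(V).$$
Proposition 5 gives $\dim HF^I(K)\ge\dim H_*(\Lambda)-2k$. Together with (6), this proves Theorem 1. ∎

## 5. The length interval in [DS1]

In [DS1, §8.1] the isotopy is composed with a Reeb flow so that $\max H_t=-\min H_t$. This translates all lengths by $-(h_-+h_+)/2$. Translating their conclusion back gives the interval of length $e^A\|H\|$ centred at $(h_-+h_+)/2$. That interval always contains $[h_-,h_+]$, so Theorem 1 implies this statement for every $H$. It also implies the printed statement whenever $h_-\le0\le h_+$.

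The printed interval $[e^Ah_-,e^Ah_+]$ is instead centred at $e^A(h_-+h_+)/2$, and for general $H$ it can contain no lengths at all. To see this, take the trivial concordance and a number $\ell_0>0$ outside $S$. Let $\phi'_t$ be generated by $\epsilon g$, where $g\colon Y\to\mathbb R$ is not Reeb invariant, and put $\phi_t=R^{Ct}\circ\phi'_t$.

Then $h_\pm=C+O(\epsilon)$, and $A=O(\epsilon)$ does not depend on $C$. Also $A>0$, because $\phi'_t$ preserves the total volume but does not preserve $\alpha$. Choose $C$ with $(e^A-1)C=\ell_0$. A mixed chord with length in the printed interval would satisfy $R^{\ell_0+O(\epsilon)}(y)\in\phi'_1(\Lambda)$. For small $\epsilon$ this contradicts $\ell_0\notin S$.
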